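\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{On the Spectral and Scattering Properties of Surface Models
with Monotone Quasi-Periodic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the discrete Schr\"odinger operator $H$ on
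$\ZZ^d=\ZZ^{d_1}\times\ZZ^{d_2}$ with the potential
$\delta(x_1)f(\{\alpha\cdot x_2+\omega\})$, where
$1,\alpha_1,\dots,\alpha_{d_2}$ are rationally independent. For the surface
Maryland model, in which $f$ is a tangent, it is known that the spectrum in
$(-d,d)$ is purely absolutely continuous and that the wave operators are
complete there. We prove both facts for \emph{every} non-constant monotone
function $f$, in all dimensions and for all phases. The function may be
unbounded and may have jumps and flat pieces, so that sawtooth and Sturmian
potentials are included. There is no restriction on the coupling and no
Diophantine condition. We also obtain a limiting absorption principle in the
operator norm of $l^2(\ZZ^{d_2})$, uniformly in the phase. Monotonicity cannot
be replaced by continuity: for every such $\alpha$ there is a continuous $f$
that produces an eigenvalue in $(-d,d)$.
\end{abstract}

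\section{Introduction}

A potential carried by a sublattice of lower dimension need not decay, and yet
most of the lattice does not feel it. The spectrum of the Laplacian survives
such a perturbation. The basic question is whether anything else appears at the
same energies, namely waves that are trapped on the surface, or run along it,
without radiating into the bulk.

We study this question for the operator
\begin{equation}\label{ham}
H=H_0+V,\qquad (H_0\Psi)(\x)=-\frac12\sum_{|\x-\y|=1}\Psi(\y),
\end{equation}
on $l^2(\ZZ^d)$. Here $\x=(x_1,x_2)\in\ZZ^{d_1}\times\ZZ^{d_2}$,
$d_1,d_2\ge1$, $d=d_1+d_2$, and
\begin{equation}\label{pot}
V(\x)=\delta(x_1)v(x_2),\qquad v(x_2)=f(\Theta(x_2)),\qquad
\Theta(x_2)=\{\alpha\cdot x_2+\omega\},
\end{equation}
with $\{\cdot\}$ the fractional part. Throughout the paper
\begin{equation}\label{ind}
1,\alpha_1,\dots,\alpha_{d_2}\ \text{ are linearly independent over }\mathbb{Q}.
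\end{equation}
The real function $f$ is defined on $[0,1)$ or on $(0,1)$. In the second case
we exclude the countably many phases $\omega$ for which $\Theta$ takes the
value $0$; the words ``every $\omega$'' are understood with this proviso. The
spectrum of $H_0$ is $[-d,d]$.

Up to a shift of $\omega$, the choice $f(\theta)=-g\cot\pi\theta$ gives the
surface Maryland model. Khoruzhenko and Pastur \cite{KP} found that for
Diophantine $\alpha$ its spectrum outside $[-d,d]$ is pure point. For the
half-space version, Jak\v si\'c and Molchanov \cite{JM1,JM2} proved that the
spectrum inside the band is purely absolutely continuous and that the wave
operators are complete. Bentosela, Briet and Pastur \cite{BBP} established
these properties for (\ref{ham}) with arbitrary $d_1,d_2$ (Theorems 3.1 and 3.2
of their paper) and constructed the generalized eigenfunctions. Later work
added a constant to the surface potential \cite{BBP2}, carried the model over
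to quantum graphs \cite{Pa}, and studied the exterior of the band for
non-Diophantine $\alpha$ \cite{Liu}. All these papers use the fact, exploited
earlier in \cite{FP}, that the Cayley transform of the tangent is a shift in
momentum space. For random boundary potentials, Jak\v si\'c and Last proved
almost sure absolute continuity in the band \cite{JL1}, and absence of surface
spectrum there in dimension two at small or large disorder \cite{JL2}.

For potentials occupying the whole lattice, much of the Maryland picture has
turned out to depend only on the monotonicity of $f$; see \cite{BLS,JK,Ka}, and
\cite{KKPS,JLS} for functions with flat pieces. Those results concern
localization. We know of no earlier result of this kind for the band spectrum
of surface models.

We show that Theorems 3.1 and 3.2 of \cite{BBP} hold for \emph{every monotone
$f$ that is not constant on $(0,1)$} (Theorem \ref{main}). No regularity,
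integrability, strict monotonicity or size condition is imposed on $f$, and
nothing beyond (\ref{ind}) is asked of $\alpha$. Examples are the sawtooth
$g\theta$, the Sturmian function $g\mathbf 1_{[1-\alpha,1)}$ for $d_2=1$, and
any devil's staircase. Neither hypothesis on $f$ can be omitted. We do not
consider the spectrum outside $(-d,d)$, and the explicit formulas of \cite{BBP}
for generalized eigenfunctions have no counterpart here.

In Section 2 we write the resolvent through Cayley transforms, following
\cite{FP,KP,BBP}, and prove a commutator identity that takes the place of exact
solvability. In Section 3 we derive the main theorem. The identity is enough
when $f$ has no long flat pieces. Such pieces require a different argument,
based on entire functions and on analytic continuation in the momentum, which
occupies Section 4. The non-monotone counterexample is in Section 5, and
Section 6 contains three auxiliary lemmas.

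\section{Generalities}

From now on $x,y$ denote points of $\ZZ^{d_2}$ and $k$ denotes a point of
$\TT^{d_2}=\R^{d_2}/\ZZ^{d_2}$. Scalar products are antilinear in the first
argument, and $|A|$ is the Lebesgue measure of a set $A$. We put
$\hat\psi(k)=\sum_x e^{-2\pi ik\cdot x}\psi(x)$. A bounded function $p$ on
$\TT^{d_2}$ is identified with the operator $\hat\psi\mapsto p\hat\psi$, whose
matrix is written $\check p(x-y)$. Let $P:l^2(\ZZ^d)\to l^2(\ZZ^{d_2})$ be the
restriction to $x_1=0$. Then $V=P^*vP$, and $H$ is self-adjoint on the domain
of $V$.

The unitary multiplication by $(-1)^{|\x|_1}$ transforms the operator with the
function $f$ into minus the operator with the function $-f$. \emph{In the
proofs of Sections 2--4 we therefore assume that $f$ is non-decreasing.}

Let $h_0$ be the Laplacian (\ref{ham}) on $\ZZ^{d_1}$, let
$E_\nu(k)=-\sum_{j=1}^\nu\cos2\pi k_j$, and for $\Im\zeta>0$ set
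\[
\gamma(\zeta)=\langle\delta_0,(h_0-\zeta)^{-1}\delta_0\rangle,\qquad
\beta(\zeta)=\frac{\gamma(\zeta)-i}{\gamma(\zeta)+i}.
\]
By Lemma \ref{green}, $\beta$ is continuous in the closed upper half-plane. We
introduce the operators
\begin{equation}\label{bU}
b(z)=\beta\big(z-E_{d_2}(\cdot)\big),\qquad U=(1-iv)(1+iv)^{-1}.
\end{equation}
The operator $U$ is unitary. The contraction $b(z)$ is norm continuous for
$\Im z\ge0$, and $\|b(z)\|<1$ if $\Im z>0$. If $\psi$ is in the domain of $v$,
$w=v\psi$ and $\eta=\psi+iw$, then
\begin{equation}\label{eta}
U\eta=\psi-iw,\qquad \|\eta\|^2=\|\psi\|^2+\|w\|^2.
\end{equation}
Every $\eta\in l^2(\ZZ^{d_2})$ has this form.

\begin{lemma}\label{res}
For $\Im z>0$,
\begin{equation}\label{PGP}
P(H-z)^{-1}P^*=\frac i2\,(1+U)\big(1-b(z)U\big)^{-1}\big(1+b(z)\big).
\end{equation}
\end{lemma}

\noindent\textit{Proof.} The symbol of $\gamma_0=P(H_0-z)^{-1}P^*$ is
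$\gamma(z-E_{d_2}(k))$. If $\psi=P(H-z)^{-1}P^*\xi$ and $w=v\psi$, then
$\psi+\gamma_0w=\gamma_0\xi$. Substituting $\psi=(1+U)\eta/2$ and
$w=(1-U)\eta/2i$, we get $(\gamma_0+i)(1-b(z)U)\eta=2i\gamma_0\xi$. It remains
to note that $2\gamma_0(\gamma_0+i)^{-1}=1+b(z)$. \qed

\medskip
For real $t$ and $a$, let $\chi_t(a)=1$ if $t$ lies strictly between $0$ and
$a$, and $\chi_t(a)=0$ otherwise. Let $\sigma(u)=\{u\}-1/2$ for $u\notin\ZZ$,
and $\sigma(u)=0$ for $u\in\ZZ$.

\begin{lemma}\label{comm}
Let $p\ge0$ be a smooth function on $\TT^{d_2}$, and let $Q$ be the operator
with the matrix $\check p(x-y)\sigma(\alpha\cdot(x-y))$. Then $Q=iq$, where $q$
is a real continuous function on $\TT^{d_2}$. For $\psi$ in the domain of $v$
and $w=v\psi$,
\begin{equation}\label{id}
\int_\R\|p^{1/2}\chi_t(v)\psi\|^2dt
=2\Re\langle w,Q\psi\rangle+2\Re\langle\Theta\psi,pw\rangle
+\Re\big\langle|v|\psi-2\Theta w,\,p\psi\big\rangle .
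\end{equation}
\end{lemma}

\noindent\textit{Proof.} The convolution kernel of $Q$ is summable, and
$Q^*=-Q$ because $\sigma$ is odd. This gives the first assertion, together with
\begin{equation}\label{id1}
2\Re\langle w,Q\psi\rangle=\sum_{x,y}\overline{\psi(x)}\psi(y)\check p(x-y)\,
\sigma(\alpha\cdot(x-y))\big(v(x)-v(y)\big).
\end{equation}
Now $\sigma(\alpha\cdot(x-y))=\Theta(x)-\Theta(y)-\frac12\sgn(\Theta(x)-\Theta(y))$.
Since $f$ is non-decreasing, the product of the last two factors in (\ref{id1})
is equal to
\[
\big(\Theta(x)-\Theta(y)\big)\big(v(x)-v(y)\big)-\tfrac12|v(x)-v(y)|.
\]
The first term contributes
$2\Re\langle\Theta w,p\psi\rangle-2\Re\langle\Theta\psi,pw\rangle$ to the sum.
For the second we use
\[
-\tfrac12|a-a'|=\int_\R\chi_t(a)\chi_t(a')\,dt-\tfrac12\big(|a|+|a'|\big).
\]
Its contribution is therefore the left side of (\ref{id}) minus
$\Re\langle|v|\psi,p\psi\rangle$. All sums converge absolutely, since
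$\check p\in l^1$ and $\psi,w\in l^2$. \qed

\medskip
\noindent\textit{Remark.} Up to a constant factor, $q$ is the discrete Hilbert
transform $\sum_{m\neq0}p(k+m\alpha)/m$ of $p$ along the orbit of $k$. Thus
(\ref{id}) is a positive commutator identity whose conjugate operator commutes
with $b(z)$. In the case of the sawtooth it is related to the identity that
underlies the proof of Hilbert's inequality by Montgomery and Vaughan
\cite{MV}.

\section{Absolutely Continuous Spectrum in the Monotone Case}

We write $\mathcal E_H$ for the spectral measure of $H$.

\begin{theorem}\label{main}
Let $H$ be defined by (\ref{ham})--(\ref{ind}), where $f$ is monotone and is
not constant on $(0,1)$. Then for every $\omega$:
\begin{itemize}
\item[(i)] the spectrum of $H$ contains $(-d,d)$ and is purely absolutely
continuous there;
\item[(ii)] the wave operators
$\Omega_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist, and
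$\operatorname{Ran}\Omega_\pm=\operatorname{Ran}\mathcal E_H((-d,d))$;
\item[(iii)] $P(H-z)^{-1}P^*$ has a norm continuous extension from $\Im z>0$ to
$(-d,d)$. For every compact $\Delta\subset(-d,d)$ its norm is bounded uniformly
in $\Re z\in\Delta$, $0\le\Im z\le1$, and $\omega$.
\end{itemize}
\end{theorem}

For the Maryland model, $(b(z)U)^m$ is a shift multiplied by a product of $m$
values of $\beta$, and this product is estimated in \cite{BBP} by
equidistribution. There is no such formula for a general $f$, but the estimate
remains true.

\begin{theorem}\label{power}
Let $f$ be non-decreasing and not constant on $(0,1)$. For every compact
$\Delta\subset(-d,d)$ there are $C<\infty$ and $\rho<1$ such that
\[
\|(b(z)U)^m\|\le C\rho^m
\]
for all $m\ge0$, $\Re z\in\Delta$, $0\le\Im z\le1$, and all $\omega$.
\end{theorem}

\noindent\textit{Proof.} It is enough to find $c\in(0,1)$ such that
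\begin{equation}\label{low}
\|(\lambda-b(z)U)\eta\|\ge c\|\eta\|
\end{equation}
for all $\eta$, all $|\lambda|=1$ and all the indicated $z,\omega$. Indeed,
spectral points of a contraction on the unit circle are approximate
eigenvalues, so (\ref{low}) excludes them. The resolvent of $b(z)U$ is then
bounded by $2/c$ for $1-c/2\le|\lambda|\le1$, and Cauchy's formula gives the
theorem.

Suppose that (\ref{low}) fails. By compactness there are $E\in\Delta$,
$|\lambda|=1$, phases $\omega_l$ and unit vectors $\eta_l=\psi_l+iw_l$,
$w_l=v\psi_l$, such that
\begin{equation}\label{appr}
\eta_l-bU\eta_l\to0,\qquad\text{where } b(k)=\bar\lambda\,\beta(E-E_{d_2}(k)).
\end{equation}
Here $\Theta$, $v$ and $U$ correspond to $\omega_l$. The limiting spectral
parameter $E$ is real because $\|b(z)\|<1$ off the axis. The radiating and the
evanescent momenta form the disjoint open sets
\begin{equation}\label{OC}
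\OO=\{k:|b(k)|<1\},\qquad \CL=\{k:|E-E_{d_2}(k)|>d_1\}.
\end{equation}
By Lemma \ref{green}, $|b|=1$ on $\CL$, $|\OO\cup\CL|=1$, and $\OO\ne\emptyset$
since $|E|<d$. Also $\OO\neq\TT^{d_2}$, for otherwise $\|b\|<1$. Fix a smooth
$p$ that is positive on $\OO$ and zero elsewhere.

\smallskip
\textit{Step 1.} From (\ref{appr}) and the unitarity of $U$ we get
$\int(1-|b|^2)|\widehat{U\eta_l}|^2dk\to0$. Consequently $pU\eta_l\to0$,
$p\eta_l\to0$, and $|\hat\eta_l|^2-|\widehat{U\eta_l}|^2\to0$ in $L^1$. In view
of (\ref{eta}) this gives $p\psi_l\to0$, $pw_l\to0$, and
\[
2\Re\langle w_l,Q\psi_l\rangle
=-\frac12\int q\,\big(|\hat\eta_l|^2-|\widehat{U\eta_l}|^2\big)dk\to0 .
\]
So the right side of (\ref{id}) tends to zero. For $h\in C^1_c(\R)$ we have
$h(a)-h(0)=\int\sgn(t)h'(t)\chi_t(a)dt$, and the Schwarz inequality yields
\begin{equation}\label{dark}
p\,h(v)\psi_l\to0\qquad\text{for every }h\in C_c^1(\R).
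\end{equation}

\smallskip
\textit{Step 2.} Choose $R$ with $\sum_{|x|>R}|\check p(x)|\le\check p(0)/2$.
By (\ref{ind}) there is $\kappa>0$ such that $\dist(\alpha\cdot x,\ZZ)>\kappa$
for $0<|x|\le R$. Suppose that $\phi$ is supported where $\Theta(x)$ belongs to
a given arc of $\R/\ZZ$ of length $\kappa$. Then the points of its support are
more than $R$ apart, and therefore
\begin{equation}\label{unc}
\langle\phi,p\phi\rangle\ge\tfrac12\check p(0)\|\phi\|^2 .
\end{equation}

Let $c_1<\dots<c_r$, $r\ge0$, be the values that $f$ takes on intervals of
length at least $\kappa$, and let $I_j$ be the closure of $f^{-1}(c_j)$. Every
other real number has a neighborhood whose preimage under $f$ is an interval
shorter than $\kappa$. By (\ref{dark}), (\ref{unc}) and a partition of unity,
$h(v)\psi_l\to0$ for all $h\in C_c^1(\R\setminus\{c_1,\dots,c_r\})$.

For large $M$ the set $\{|f|>M\}$ lies in an arc of length $\kappa$ around $0$.
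Take $h\in C^1_c(\R)$ equal to $1$ on $[-M,M]$. By Step 1, both
$p(1-h(v))\psi_l$ and $p(1-h(v))w_l$ tend to zero, so (\ref{unc}) gives
$(1-h(v))\psi_l\to0$ and $(1-h(v))w_l\to0$.

Thus, for each $\varepsilon>0$, the parts of $\psi_l$ and $w_l$ on the set
where $|v(x)-c_j|\ge\varepsilon$ for all $j$ tend to zero. If $r=0$, this
contradicts $\|\eta_l\|=1$, and the proof is finished.

\smallskip
\textit{Step 3.} Let $r\ge1$. Let $\psi_{l,j}$ be the part of $\psi_l$ on
$\{|v-c_j|<\varepsilon_l\}$, where $\varepsilon_l\downarrow0$ slowly enough.
Then $\psi_l-\sum_j\psi_{l,j}\to0$ and $w_l-\sum_jc_j\psi_{l,j}\to0$. Moreover,
$h(v)\psi_l-\psi_{l,j}\to0$ if $h\in C_c^1(\R)$ equals $1$ at $c_j$ and $0$ at
the other $c$'s. Hence, as $l\to\infty$:
\begin{itemize}
\item[(a)] $\dist(\Theta(x),I_j)\to0$ uniformly on the support of $\psi_{l,j}$;
\item[(b)] $\sum_j(1+c_j^2)\|\psi_{l,j}\|^2\to1$;
\item[(c)] $p\psi_{l,j}\to0$ for every $j$;
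\item[(d)] $\sum_j\big(1+ic_j-(1-ic_j)b\big)\psi_{l,j}\to0$.
\end{itemize}
Proposition \ref{flat} below shows that such sequences do not exist. \qed

\medskip
\noindent\textit{Proof of Theorem \ref{main}.} By Theorem \ref{power}, the
Neumann series for $(1-b(z)U)^{-1}$ converges uniformly up to $\Delta$.
Together with (\ref{PGP}) this proves (iii). We deduce (ii) by the method of
smooth operators; compare \cite{JM2,JL2}.

Let $J$ be the embedding of $l^2(\{\x:x_1\neq0\})$ in $l^2(\ZZ^d)$, so that
$JJ^*=1-P^*P$. The operator $HJJ^*-JJ^*H_0=[H_0,JJ^*]$ is bounded and involves
only the layers $|x_1|\le1$. Take $\Phi=\phi_1\otimes\phi_2$, where
$\hat\phi_1$ is smooth and vanishes near the critical points of $E_{d_1}$. The
norm of $e^{-itH_0}\Phi$ on those layers is $O(t^{-2})$, so Cook's argument
shows that $e^{itH}e^{-itH_0}\Phi$ converges as $t\to\pm\infty$. Such vectors
span a dense set, hence $\Omega_\pm$ exist. By the intertwining property their
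ranges lie in $\operatorname{Ran}\mathcal E_H((-d,d))$.

Let $h_1$ be the compression of $h_0$ to $l^2(\ZZ^{d_1}\setminus\{0\})$, and
let $s=h_0\delta_0$. The Schur complement formula reads
\[
\langle s,(h_1-\zeta)^{-1}s\rangle=-\zeta-1/\gamma(\zeta).
\]
By Lemma \ref{green} the right side is bounded on bounded subsets of the upper
half-plane. So the spectral measure of $s$ for $h_1$ has a bounded density. On
the orthogonal complement of the cyclic subspace of $s$, the operator $h_1$
coincides with $h_0$. Thus $h_1$ is purely absolutely continuous. Put
$H_1=J^*H_0J=h_1\otimes1+1\otimes E_{d_2}$ and
$A=\langle s,\cdot\rangle\otimes1$. Then $HJ-JH_1=P^*A$, and by Plancherel's
theorem
\begin{equation}\label{sm1}
\int_\R\|Ae^{-itH_1}\Xi\|^2dt\le C\|\Xi\|^2\qquad\text{for all }\Xi .
\end{equation}

Let $\Phi\in\operatorname{Ran}\mathcal E_H(\Delta)$, with $\Delta$ a compact
subinterval of $(-d,d)$. By Kato's criterion of local smoothness
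\cite[Theorem XIII.30]{RS}, the bound in (iii) implies
\begin{equation}\label{sm2}
\int_\R\|Pe^{-itH}\Phi\|^2dt<\infty .
\end{equation}
The integrand is uniformly continuous, so it tends to zero at infinity. The
derivative of $\langle\Xi,e^{itH_1}J^*e^{-itH}\Phi\rangle$ has modulus at most
$\|Ae^{-itH_1}\Xi\|\,\|Pe^{-itH}\Phi\|$. By (\ref{sm1}) and (\ref{sm2}),
$e^{itH_1}J^*e^{-itH}\Phi$ has strong limits $\Phi_\pm$. Therefore
$e^{-itH}\Phi-Je^{-itH_1}\Phi_\pm\to0$ as $t\to\pm\infty$.

Finally, $h_0$ and $h_1\oplus0$ differ by an operator of finite rank, and
$e^{itH_0}Je^{-itH_1}$ acts on the variable $x_1$ only. By the Kato--Rosenblum
theorem it has strong limits. Hence
$e^{-itH}\Phi-e^{-itH_0}\Phi'_\pm\to0$ for some $\Phi'_\pm$, that is,
$\Phi=\Omega_\pm\Phi'_\pm$. This proves (ii). In particular, the part of $H$ in
$(-d,d)$ is unitarily equivalent to $H_0$, which gives (i). \qed

\medskip
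\noindent\textit{Remarks.} 1). If $f$ is strictly monotone, then $r=0$, and
Section 4 is not needed.

\smallskip
\noindent 2). Assertion (ii) fails for constant $f$. Let
$d_1<\zeta<d_1+2d_2$ and $f\equiv a=-1/\gamma(\zeta)$. Then $h_0+a\delta_0$ has
an eigenvector $\phi$ with eigenvalue $\zeta$. The vectors $\phi\otimes\phi_2$
stay near the surface for all times, and their energies fill
$[\zeta-d_2,\zeta+d_2]$, which overlaps $(-d,d)$. Since $\alpha=0$ also gives a
constant potential, (\ref{ind}) cannot simply be omitted either.

\section{The Case of Flat Pieces}

We keep the objects $b,\OO,\CL,p,c_j,I_j$ from the proof of Theorem
\ref{power}. The intervals $I_1,\dots,I_r\subset[0,1]$ have disjoint interiors
and are ordered from left to right. Since $f$ is not constant on $(0,1)$, we
have $|I_j|<1$.

\begin{proposition}\label{flat}
There are no sequences $\psi_{l,j}$ with the properties (a)--(d).
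\end{proposition}

Throughout this section we assume that such sequences exist. We shall turn
them into a large space of exact solutions along the orbits $k+n\alpha$. We
then show, by moving the momenta from $\CL$ into $\OO$, that these solutions
have too many zeros.

Given $k$ and $A\subset\TT^{d_2}$, we call $n\in\ZZ$ an \emph{$A$-site} if
$k+n\alpha\in A$. By (\ref{ind}), if $A$ is open, the $A$-sites have lower
density at least $|A|$ for every $k$. For a vector $F=(F_1,\dots,F_r)$ of
entire functions we write $\psi_F=\sum_jF_j$ and $w_F=\sum_jc_jF_j$, and we
consider the equation
\begin{equation}\label{eq}
\psi_F(n)+iw_F(n)=b(k+n\alpha)\big(\psi_F(n)-iw_F(n)\big).
\end{equation}
The Fourier transform on $\R$ is taken with the kernel $e^{-2\pi i\zeta\theta}$.

\begin{lemma}\label{exact}
There are $k_0$ and distributions $\mu_j\in H^{-1}(\R)$, supported in $I_j$ and
not all zero, with the following property. For $k=k_0$, their Fourier
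transforms $F_j$ vanish at all $\OO$-sites and satisfy (\ref{eq}) at all
$n\in\ZZ$.
\end{lemma}

\noindent\textit{Proof.} We may assume that the $\psi_{l,j}$ have finite
support. Put
\[
F_{l,j}(\zeta;k)=\sum_x\psi_{l,j}(x)e^{-2\pi i(k\cdot x+\zeta\Theta(x))}.
\]
For real $\zeta$ we have $\int|F_{l,j}(\zeta;k)|^2dk=\|\psi_{l,j}\|^2$, and
$F_{l,j}(n;k)=e^{-2\pi in\omega_l}\hat\psi_{l,j}(k+n\alpha)$ for integer $n$.
Let $\xi_l(n;k)$ be the difference of the two sides of (\ref{eq}) for these
functions, and set
\begin{gather*}
a_l(k)=\sum_j|F_{l,j}(0;k)|^2,\qquad
A_l(k)=\sum_j\int_\R\frac{|F_{l,j}(t;k)|^2}{1+t^2}\,dt,\\
B_l(k)=\sum_n\frac1{1+n^2}\Big(|\xi_l(n;k)|^2
+\sum_j|p(k+n\alpha)F_{l,j}(n;k)|^2\Big).
\end{gather*}
Then $\int A_l=\pi\int a_l$. By (b)--(d), $\int B_l\le\delta_l\int a_l$ with
$0<\delta_l\to0$. Hence there is $k_l$ such that
$A_l(k_l)+B_l(k_l)/\delta_l<5a_l(k_l)$.

The functions $a_l(k_l)^{-1/2}F_{l,j}(\cdot\,;k_l)$ are the transforms of
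measures on $[0,1]$ that are bounded in $H^{-1}(\R)$. Along a subsequence,
$k_l\to k_0$, the measures converge weakly in $H^{-1}$ to some $\mu_j$, and the
transforms converge pointwise. By (a), $\mu_j$ is supported in $I_j$. We have
$\sum_j|F_j(0)|^2=1$, and the remaining assertions follow from the continuity
of $p$ and $b$. \qed

\medskip
We call a pair $(A,B)$ of open subsets of $\TT^{d_2}$ \emph{large} if
\[
\overline A\subset\OO,\qquad\overline B\subset\CL,\qquad
1-|A\cup B|<|\OO|/6 .
\]
There are large pairs with $|A\cup B|$ arbitrarily close to $1$. To
$\phi\in L^2(0,1)$ we associate the vector $F$ with the components
$F_j(\zeta)=\int_{I_j}\phi(\theta)e^{-2\pi i\zeta\theta}d\theta$. Let
$\KK_k(A,B)$ be the space of those $\phi$, vanishing outside $\bigcup_jI_j$,
for which $F=0$ at all $A$-sites and (\ref{eq}) holds at all $B$-sites.

To measure these spaces, put $e_n=e^{2\pi in\theta}$. Let $\mathcal M$ be the
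algebra of bounded measurable families $T=(T_k)$ of operators on $L^2(0,1)$
such that $T_{k+\alpha}=e^{-2\pi i\theta}T_ke^{2\pi i\theta}$. It is a von
Neumann algebra with the faithful normal trace
\[
\tau(T)=\int\langle e_0,T_ke_0\rangle\,dk,\qquad\tau(1)=1 .
\]
It contains the multiplications $\Pi_j$ by the indicators of $I_j$. It also
contains every bounded measurable function $g$ on $\TT^{d_2}$, acting by
$e_n\mapsto g(k+n\alpha)e_n$. The \emph{dimension} of a family of subspaces
whose projections form an element of $\mathcal M$ is the trace of that element.
As usual, $\dim\KK=\dim(\KK\cap\ker Y)+\dim\overline{Y\KK}$ for
$Y\in\mathcal M$.

With $g_A=\dist(\cdot\,,\TT^{d_2}\setminus A)$, the space $\KK_k(A,B)$ is the
kernel of the column $T_k$ with the entries
\begin{equation}\label{T}
1-\sum_j\Pi_j;\qquad g_A\Pi_1,\ \dots,\ g_A\Pi_r;\qquad
g_B\sum_j\big(1+ic_j-(1-ic_j)b\big)\Pi_j .
\end{equation}
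This column is norm continuous in $k$.

\begin{lemma}\label{pos}
For every large pair, $\dim\KK(A,B)>0$. Consequently, $\KK_k(A,B)\neq\{0\}$ for
almost every $k$.
\end{lemma}

\noindent\textit{Proof.} Take $k=k_0$ and $F$ from Lemma \ref{exact}. The set
$N=\OO\setminus\overline A$ is open and non-empty, since $\OO$ is not closed.
For an $N$-site $m$, the Paley--Wiener theorem shows that $F(\zeta)/(\zeta-m)$
is the vector associated with some $\phi_m\in\KK_{k_0}(A,B)$.

Fix $j$ with $F_j\ne0$. The upper limit of $L^{-1}\log|F_j(iL)|$ as
$L\to+\infty$ equals $2\pi\max\operatorname{supp}\mu_j\ge0$ (see \cite{Le}). We
may therefore let $L\to\infty$ along a sequence on which $|F_j(iL)|\ge e^{-L}$.
The positive constants below do not depend on $L$.

Let $\mathcal L$ be the span of the $\phi_m$ with $|m|\le L$. For
$\phi=\sum a_m\phi_m$ put $\varrho_\phi(\zeta)=\sum a_m/(\zeta-m)$. The
transform of $\Pi_j\phi$ is $\varrho_\phi F_j$. Hence the $\phi_m$ are linearly
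independent, the ordinary dimension $\nu$ of $\mathcal L$ is at least $cL$, and
$|\varrho_\phi(iL)|\le e^{(2\pi+1)L}\|\phi\|$. Define $D$ on $\mathcal L$ by
$D\phi_m=(m-iL)^{-1}\phi_m$. By partial fractions,
\[
\langle e_n,D\phi\rangle
=\frac{\langle e_n,\phi\rangle-\varrho_\phi(iL)\psi_F(n)}{n-iL}.
\]
The sequence $\psi_F(n)/(1+|n|)$ is square summable, because
$\psi_F(n)=(n-m)\langle e_n,\phi_m\rangle$. So $\|D\|\le e^{CL}$. On the
hyperplane $\varrho_\phi(iL)=0$ the operator $D$ coincides with
$R:e_n\mapsto(n-iL)^{-1}e_n$. If $u_1,\dots,u_{\nu-1}$ is an orthonormal basis
of this hyperplane, Hadamard's inequality gives
\[
(2L)^{-\nu}\le|\det D|\le e^{CL}\prod_{m=1}^{\nu-1}\|Ru_m\| .
\]
Thus the geometric mean of the numbers $L\|Ru_m\|$ is bounded from below, and
$\sum_mL^2\|Ru_m\|^2\ge c'L$.

The projection onto $\KK_{k_0}(A,B)$ is at most
$\varepsilon(T_{k_0}^*T_{k_0}+\varepsilon)^{-1}$ for every $\varepsilon>0$. The
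diagonal entries of this operator are $G_\varepsilon(k_0+n\alpha)$, where
$G_\varepsilon(k)=\varepsilon\langle e_0,(T_k^*T_k+\varepsilon)^{-1}e_0\rangle$
is continuous. We obtain
\[
\sum_n\frac{L}{n^2+L^2}\,G_\varepsilon(k_0+n\alpha)\ge c' .
\]
By equidistribution the left side tends to $\pi\int G_\varepsilon$ as
$L\to\infty$. Letting $\varepsilon\downarrow0$, we get
$\dim\KK(A,B)\ge c'/\pi$. The last assertion follows from the ergodicity of
$k\mapsto k+\alpha$. \qed

\begin{lemma}\label{wron}
Let $F$ and $\tilde F$ be associated with elements of $\KK_k(A,B)$ and
$\KK_k(\tilde A,\tilde B)$, where both pairs are large. Then for every
$n\in\ZZ$:
\begin{itemize}
\item[(i)] $\overline{\psi_F(n)}\,w_{\tilde F}(n)
=\overline{w_F(n)}\,\psi_{\tilde F}(n)$;
\item[(ii)] if $\psi_F(n)=w_F(n)=0$, then $F(n)=0$.
\end{itemize}
\end{lemma}

\noindent\textit{Proof.} Write $F_j^*(\zeta)=\overline{F_j(\bar\zeta)}$ and
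consider
\[
W(\zeta)=\sum_{j\ne j'}(c_{j'}-c_j)\,e^{i\pi\zeta\sgn(j'-j)}
F_j^*(\zeta)\tilde F_{j'}(\zeta).
\]
The set $I_{j'}-I_j$ lies in $[0,1]$ if $j<j'$ and in $[-1,0]$ if $j>j'$. So
$W$ is the transform of an integrable function on $[-1/2,1/2]$, and
$|W(\zeta)|\le Ce^{\pi|\Im\zeta|}$. At an integer $n$, the number $(-1)^nW(n)$
is the difference of the two sides in (i). It vanishes at the
$(B\cap\tilde B)$-sites, by (\ref{eq}) and because $|b|=1$ on $\CL$. At the
$(A\cap\tilde A)$-sites $W$ has a zero of order at least two.

The complement of $(A\cap\tilde A)\cup(B\cap\tilde B)$ has measure less than
$|\OO|/3$. Hence $|A\cap\tilde A|>2|\OO|/3$ and
$2|A\cap\tilde A|+|B\cap\tilde B|>1$. By Lemma \ref{jensen}, $W\equiv0$, which
proves (i).

Now take $\tilde F=F$, and let $\psi_F(n)=w_F(n)=0$. Then
$\psi_F^*w_F-w_F^*\psi_F$ has zero derivative at $n$, so $W'(n)=0$ means that
$\sum_{j,j'}|c_j-c_{j'}|\overline{F_j(n)}F_{j'}(n)=0$. Since $\sum_jF_j(n)=0$,
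this sum equals
\[
-2\sum_{j=1}^{r-1}(c_{j+1}-c_j)\,|F_1(n)+\dots+F_j(n)|^2 .
\]
All the partial sums therefore vanish, and (ii) follows. \qed

\medskip
Let $\DD$ be the set of those $k\in\CL$ for which there are a large pair
$(A,B)$ with $k\in B$ and an element of $\KK_k(A,B)$ with $F(0)\ne0$. Shrinking
$A$ and $B$ enlarges $\KK_k(A,B)$. It is thus enough to use finite unions of
rational boxes, and $\DD$ is measurable. Multiplication by $e_{-n}$ maps
$\KK_k$ onto $\KK_{k+n\alpha}$ and moves the site $n$ to $0$. Our aim is to
show that $|\DD|=0$.

\begin{lemma}\label{drop}
Let $(A,B)$ be large, and let $N$ be an open ball, disjoint from $A\cup B$,
whose closure lies in $\CL$ or in $\OO$. Let $\KK'_k$ consist of the elements
of $\KK_k(A,B)$ that satisfy (\ref{eq}) also at the $N$-sites. Then
\[
\dim\KK(A,B)-\dim\KK'=|N\setminus\DD| .
\]
\end{lemma}

\noindent\textit{Proof.} Let $Y\in\mathcal M$ be the last entry of (\ref{T})
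with $g_B$ replaced by the indicator of $N$. We show that for almost every $k$
the closure of $Y_k\KK_k(A,B)$ is spanned by the $e_n$ for which $n$ is an
$(N\setminus\DD)$-site. This proves the lemma.

Let $n$ be an $(N\cap\DD)$-site. Some large pair has a solution $F$ with
$F(n)\neq0$ that satisfies (\ref{eq}) at $n$. By Lemma \ref{wron}(ii),
$(\psi_F(n),w_F(n))\ne0$. For every $\tilde F$ coming from $\KK_k(A,B)$, Lemma
\ref{wron}(i) shows that $(\psi_{\tilde F}(n),w_{\tilde F}(n))$ and
$(\psi_F(n),w_F(n))$ satisfy the same non-trivial linear relation. The first
vector is thus a multiple of the second, and $\tilde F$ satisfies (\ref{eq}) at
$n$. So $Y_k\KK_k(A,B)$ is orthogonal to $e_n$.

Let $n$ be an $(N\setminus\DD)$-site. By Lemma \ref{pos}, for almost every $k$
there is a non-zero element of $\KK_k(A,B\cup N)$ if $N\subset\CL$, or of
$\KK_k(A\cup N,B)$ if $N\subset\OO$. Divide its vector by the largest possible
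power of $\zeta-n$. By the Paley--Wiener theorem we obtain $\phi\in\KK_k(A,B)$
with $F(n)\ne0$ that satisfies (\ref{eq}) at all $N$-sites other than $n$.

Equation (\ref{eq}) must fail at $n$. If $N\subset\CL$, it would imply that $n$
is a $\DD$-site. If $N\subset\OO$, note that
$|\psi_F(n)+iw_F(n)|=|\psi_F(n)-iw_F(n)|$ by Lemma \ref{wron}(i). Since $|b|<1$
on $\OO$, (\ref{eq}) would give $\psi_F(n)=w_F(n)=0$, contrary to Lemma
\ref{wron}(ii). Thus $Y_k\phi$ is a non-zero multiple of $e_n$. \qed

\begin{lemma}\label{move}
Let $k_*\in\TT^{d_2}$ and let $e$ be a coordinate vector. Assume that either
$k_*\in\CL$ or $e\cdot\nabla E_{d_2}(k_*)\ne0$. Then there is $\rho>0$ with the
following property. Let $N$ be an open ball in the $\rho$-neighborhood of
$k_*$ with $\overline N\subset\CL$, let $-\rho<t<\rho$, and let
$\overline N+te$ lie in $\CL$ or in $\OO$. Then
\[
|(N+te)\cap\DD|\ge|N\cap\DD| .
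\]
\end{lemma}

\noindent\textit{Proof.} Choose a large pair $(A,B)$ that misses a neighborhood
of $k_*$. For small $\rho$, the set $A\cup B$ misses the $\rho$-neighborhood of
$k_*$ and the pairs $(A+te,B+te)$, $-\rho<t<\rho$, are large. Moreover, for
$k\in\overline B$ the function $t\mapsto b(k+te)$ is holomorphic in the disc
$|t|<\rho$.

After reducing $\rho$ and changing the sign of $e$ if necessary, we can also
arrange the following. For $k$ in the $\rho$-neighborhood of $k_*$, the
function $t\mapsto b(k+te)$ is holomorphic in the upper half of the disc and
continuous up to $(-\rho,\rho)$. This is clear if $k_*\in\CL$. In the other
case it follows from Lemma \ref{green}, because for $e$ the $j$th coordinate
vector
\[
\Im\big(E-E_{d_2}(k+te)\big)=-\sin2\pi(k_j+\Re t)\,\sinh(2\pi\Im t),
\]
and the sine does not vanish near $k_*$. For $k\in\overline N$ the function is,
in addition, holomorphic in a small disc around $t=0$. Let $\Omega$ be the
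union of this disc and the upper half-disc. All these statements are uniform in
$k$.

Let $T_1(t)$ be the column (\ref{T}) with $b$ replaced by $b(\cdot+te)$. Let
$T_2(t)$ be $T_1(t)$ supplemented by the entry $Y$ from the preceding proof,
with the same replacement. Put $\kappa_j(t)=\dim\ker T_j(t)$. For real $t$ such
that $\overline N+te$ lies in $\CL$ or in $\OO$, the substitution
$k\mapsto k+te$ and Lemma \ref{drop} give
\[
\kappa_1(t)-\kappa_2(t)=|(N+te)\setminus\DD| .
\]

Apply Lemma \ref{rank} to $T_1$ in the disc $|t|<\rho$ and to $T_2$ in
$\Omega$. There are constants $\kappa_1^0,\kappa_2^0$ such that
$\kappa_1=\kappa_1^0$ almost everywhere on $(-\rho,\rho)$,
$\kappa_2=\kappa_2^0$ almost everywhere on a real neighborhood of $0$, and
$\kappa_2\ge\kappa_2^0$ on $(-\rho,\rho)$. Hence
\[
|(N+te)\setminus\DD|\le\kappa_1^0-\kappa_2^0=|(N+t'e)\setminus\DD|
\]
for almost all $t$ as above and almost all small real $t'$. The admissible $t$
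form an open set, and both sides are continuous. So the inequality holds for
all such $t$ and for $t'=0$. \qed

\medskip
\noindent\textit{Proof of Proposition \ref{flat}.} Let $k_*\in\CL$. Applying
Lemma \ref{move} in both directions, we see that for small balls $N$ near
$k_*$ the measure $|N\cap\DD|$ is unchanged by small translations along the
axes. By Lebesgue's differentiation theorem, the indicator of $\DD$ is almost
everywhere constant near $k_*$. It is therefore almost everywhere constant on
each component of $\CL$.

We have $\CL=\CL_+\cup\CL_-$, where $\CL_\pm=\{k:\pm(E-E_{d_2}(k))>d_1\}$. The
set $\CL_+=\{\sum_j\cos2\pi k_j>d_1-E\}$ is star-shaped about $0$ in
$[-1/2,1/2]^{d_2}$, hence connected. If it is non-empty, then $|d_1-E|<d_2$,
because $E<d$. Its boundary then contains a point $k_*=(u,\dots,u)$ with
$0<u<1/2$, at which $\partial E_{d_2}/\partial k_1\neq0$. Arbitrarily close to
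$k_*$ there are closed balls in $\CL_+$ that a small translation along the
first axis carries into $\OO$. Since $\DD\cap\OO=\emptyset$, Lemma \ref{move}
shows that these balls meet $\DD$ in a null set. So $|\DD\cap\CL_+|=0$. The
same argument, centered at $(1/2,\dots,1/2)$, applies to $\CL_-$. Thus
$|\DD|=0$.

Take a large pair with $|A\cup B|>\max_j|I_j|$; this is where $|I_j|<1$ is
used. For almost every $k$ there are no $\DD$-sites. For such $k$, the vector
$F$ of any element of $\KK_k(A,B)$ vanishes at all $(A\cup B)$-sites. After
multiplication by an exponential, $F_j$ is bounded by
$Ce^{\pi|I_j||\Im\zeta|}$, so $F=0$ by Lemma \ref{jensen}. Hence
$\KK_k(A,B)=\{0\}$ for almost every $k$, which contradicts Lemma \ref{pos}.
\qed

\section{The Non-Monotone Case}

The next theorem shows that both (i) and (ii) of Theorem \ref{main} can fail
for a non-constant continuous $f$. In the manner of von Neumann and Wigner, we
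prescribe the eigenfunction and solve for the potential.

\begin{theorem}\label{counter}
Let $\alpha$ satisfy (\ref{ind}) and let $d_1-d_2<E<d$. There is a continuous
real $1$-periodic function $f$ such that $E$ is an eigenvalue of $H$ for
$\omega=0$.
\end{theorem}

\noindent\textit{Proof.} We have $E-E_{d_2}(0)>d_1$. So on a neighborhood of a
small cube $Z=\{|k|_\infty\le\delta\}$ we have $E-E_{d_2}(k)>d_1$, and the
function $1/\gamma(E-E_{d_2}(k))$ is real, even and analytic. Multiplying it by
an even cutoff of Gevrey class $3/2$ that equals $1$ on $Z$, we obtain a
function $\Gamma$ on $\TT^{d_2}$. Its coefficients $\check\Gamma(y)$ are real,
even, and $O(\exp(-c|y|^{2/3}))$.

By (\ref{ind}), for $j\ge1$ and $1\le\nu\le d_2$ there are integers $m_{j\nu}$
and vectors $a_{j\nu}\in m_{j\nu}\alpha+\ZZ^{d_2}$ whose $l^1$-distance from
$2^{-j}$ times the $\nu$th coordinate vector is at most $2^{-j}/100$. Put
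$n_j=\lceil2^{j/2}\rceil$ and
\[
\psi(x)=\prod_{j\ge j_0}\prod_{\nu=1}^{d_2}
\Big(\frac{2+\cos2\pi a_{j\nu}\cdot x}{3}\Big)^{n_j}.
\]
The product converges to a positive number. Choose $j_0$ so large that
$\sum_{j\ge j_0,\nu}n_j|a_{j\nu}|_\infty\le\delta$. Then all partial products
have their frequencies in $Z$. They converge boundedly, so $\hat\psi$ is
supported in $Z$.

Let $|x|_\infty$ be large and attained at the $\nu$th coordinate, and choose
$j$ with $1/4<2^{-j}|x|_\infty\le1/2$. Then
$\cos2\pi a_{j\nu}\cdot x<1/2$, so that
$\psi(x)\le(5/6)^{n_j}\le\exp(-c|x|^{1/2})$. Thus $\psi\in l^2(\ZZ^{d_2})$.

Next, $\psi(x+y)/\psi(x)=R_y(\alpha\cdot x)$, where
\[
R_y(\theta)=\prod_{j\ge j_0}\prod_{\nu=1}^{d_2}
\Big(\frac{2+\cos2\pi(m_{j\nu}\theta+a_{j\nu}\cdot y)}
{2+\cos2\pi m_{j\nu}\theta}\Big)^{n_j}.
\]
The logarithm of each factor is $O(n_j\min\{1,2^{-j}|y|\})$. Hence $R_y$ is
continuous and $R_y\le\exp(C|y|^{1/2})$. It follows that
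$f=-\sum_y\check\Gamma(y)R_y$ is continuous, real and $1$-periodic, and that
$w:=v\psi=-\Gamma\psi$.

Define $\Psi$ by
\[
\hat\Psi(k',k)=-\frac{\hat w(k)}{E_{d_1}(k')+E_{d_2}(k)-E},\qquad
k'\in\TT^{d_1},\quad k\in\TT^{d_2}.
\]
The denominator is bounded away from zero for $k\in Z$, so
$\Psi\in l^2(\ZZ^d)$. We have $(H_0-E)\Psi=-P^*w$ and
$\widehat{P\Psi}=-\gamma(E-E_{d_2})\hat w=\hat\psi$. Therefore $H\Psi=E\Psi$.
\qed

\section{Auxiliary Facts}

The first lemma is classical; compare Section 5 of \cite{BBP}.

\begin{lemma}\label{green}
The function $\gamma$ extends to a continuous map of the closed upper
half-plane into $(\CC\cup\{\infty\})\setminus\{0\}$. Hence $\beta$ is
continuous there. We have $|\beta(\zeta)|<1$ for $\Im\zeta>0$ and for
$-d_1<\zeta<d_1$, except for $\zeta=0$ when $d_1=2$. On
$\R\setminus[-d_1,d_1]$ the function $\beta$ is analytic and $|\beta|=1$.
\end{lemma}

\noindent\textit{Proof.} For $d_1=1$, $\gamma(\zeta)=-(\zeta^2-1)^{-1/2}$. For
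$d_1=2$, $\gamma(\zeta)=-2K(2/\zeta)/(\pi\zeta)$, where $K$ is the complete
elliptic integral as a function of the modulus. This expression is continuous
up to the axis, except at $0$ and $\pm2$, where it tends to infinity
logarithmically. For $d_1\ge3$,
$\gamma(\zeta)=i\int_0^\infty e^{i\zeta t}J_0(t)^{d_1}dt$, where $J_0$ is the
Bessel function and $J_0^{d_1}$ is integrable. This proves continuity.

The spectral density of $\delta_0$ for $h_0$ is the $d_1$-fold convolution of
$\pi^{-1}(1-t^2)^{-1/2}\mathbf 1_{(-1,1)}$. It is locally bounded from below in
$(-d_1,d_1)$, so $\Im\gamma>0$ there wherever $\gamma$ is finite. For real
$|\zeta|>d_1$ the function $\gamma$ is real and analytic, and
$|\gamma(\zeta)|\ge(|\zeta|+d_1)^{-1}$. The remaining assertions follow. \qed

\begin{lemma}\label{jensen}
Let $W$ be entire and $|W(\zeta)|\le Ce^{\pi a|\Im\zeta|}$. Suppose that for
some $a'>a$ and all large $R$ it has at least $2a'R$ zeros in $[-R,R]$, counted
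with multiplicity. Then $W\equiv0$.
\end{lemma}

\noindent\textit{Proof.} Otherwise Jensen's formula on the circle $|\zeta|=R$
would give $2a'R\le2aR+O(\log R)$. \qed

\medskip
The last lemma rests on the subharmonicity of the Fuglede--Kadison
determinant, which is due to Brown \cite{Br}.

\begin{lemma}\label{rank}
Let $T(t)$ be a finite column of elements of $\mathcal M$, holomorphic in a
domain $\Omega\subset\CC$. Put $\kappa(t)=\dim\ker T(t)$ and
$\kappa^0=\inf_\Omega\kappa$. Then $\kappa(t)=\kappa^0$ for almost every
$t\in\Omega\cap\R$. Moreover, $\kappa(t)\ge\kappa^0$ at every boundary point to
which $T$ extends continuously in norm.
\end{lemma}

\noindent\textit{Proof.} The function
$\kappa(t)=\inf_{\varepsilon>0}\varepsilon\,\tau\big((T(t)^*T(t)+\varepsilon)^{-1}\big)$
is upper semicontinuous, which gives the second assertion.

Fix $t_0\in\Omega$ and $\delta>0$. Let $\Pi$ be the spectral projection of
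$T(t_0)^*T(t_0)$ for $[\delta,\infty)$, and set $S(t)=T(t)\Pi$,
$R=(S^*S+\varepsilon)^{-1}$ and
$u_\varepsilon(t)=\tau\big(\Pi\log(S^*S+\varepsilon)\big)$. This function
differs from $\tau(\log(S^*S+\varepsilon))$ by a constant, so
\[
\partial_t\partial_{\bar t}u_\varepsilon
=\tau\big(R\,S'^*(1-SRS^*)S'\big)\ge0 .
\]
As $\varepsilon\downarrow0$, the subharmonic functions $u_\varepsilon$ decrease
to a function $u$ with $u(t_0)\ge\tau(\Pi)\log\delta>-\infty$. Hence $u$ is
subharmonic and finite outside a polar set. A polar set meets $\R$ in a null
set \cite{Ra}.

Where $u(t)$ is finite, $T(t)$ is injective on the range of $\Pi$, and so
$\kappa(t)\le1-\tau(\Pi)$. Letting $\delta\downarrow0$ along a sequence, we get
$\kappa(t)\le\kappa(t_0)$ for almost every real $t\in\Omega$. It remains to let
$t_0$ run through a minimizing sequence. \qed

\begin{thebibliography}{99}

\bibitem{BLS} Bellissard, J., Lima, R., Scoppola, E.,
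``Localization in $\nu$-dimensional incommensurate structures,''
Comm. Math. Phys. \textbf{88}, 465--477 (1983).

\bibitem{BBP} Bentosela, F., Briet, Ph., Pastur, L.,
``On the spectral and wave propagation properties of the surface Maryland
model,'' J. Math. Phys. \textbf{44}, 1--35 (2003); arXiv:math-ph/0206019.

\bibitem{BBP2} Bentosela, F., Briet, Ph., Pastur, L.,
``Spectral analysis of the generalized surface Maryland model,''
St. Petersburg Math. J. \textbf{16}, 923--942 (2005).

\bibitem{Br} Brown, L. G., ``Lidskii's theorem in the type II case,''
in: Geometric Methods in Operator Algebras (Kyoto, 1983), Longman, Harlow,
1986, pp. 1--35.

\bibitem{FP} Figotin, A. L., Pastur, L. A.,
``An exactly solvable model of a multidimensional incommensurate structure,''
Comm. Math. Phys. \textbf{95}, 401--425 (1984).

\bibitem{JL1} Jak\v si\'c, V., Last, Y.,
``Corrugated surfaces and a.c. spectrum,''
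Rev. Math. Phys. \textbf{12}, 1465--1503 (2000).

\bibitem{JL2} Jak\v si\'c, V., Last, Y., ``Surface states and spectra,''
Comm. Math. Phys. \textbf{218}, 459--477 (2001).

\bibitem{JM1} Jak\v si\'c, V., Molchanov, S.,
``On the spectrum of the surface Maryland model,''
Lett. Math. Phys. \textbf{45}, 189--193 (1998).

\bibitem{JM2} Jak\v si\'c, V., Molchanov, S.,
``Wave operators for the surface Maryland model,''
J. Math. Phys. \textbf{41}, 4452--4463 (2000).

\bibitem{JK} Jitomirskaya, S., Kachkovskiy, I.,
``All couplings localization for quasiperiodic operators with Lipschitz
monotone potentials,'' arXiv:1509.02226.

\bibitem{JLS} Jitomirskaya, S., Levi, N., Stoiber, T.,
``(Sharp arithmetic) localization beyond transversality,'' arXiv:2610.17139.

\bibitem{Ka} Kachkovskiy, I.,
``Localization for quasiperiodic operators with unbounded monotone
potentials,'' arXiv:1807.00732.

\bibitem{KKPS} Kachkovskiy, I., Krymski, S., Parnovski, L., Shterenberg, R.,
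``Perturbative diagonalisation for Maryland-type quasiperiodic operators with
flat pieces,'' arXiv:2102.02839.

\bibitem{KP} Khoruzhenko, B., Pastur, L.,
``Localisation of surface states: an explicitly solvable model,''
Physics Reports \textbf{288}, 109--125 (1997).

\bibitem{Le} Levin, B. Ya., ``Lectures on Entire Functions,''
Amer. Math. Soc., Providence, 1996.

\bibitem{Liu} Liu, W.,
``The spectra of the surface Maryland model for all phases,''
Proc. Amer. Math. Soc. \textbf{144}, 5035--5047 (2016).

\bibitem{MV} Montgomery, H. L., Vaughan, R. C., ``Hilbert's inequality,''
J. London Math. Soc. (2) \textbf{8}, 73--82 (1974).

\bibitem{Pa} Pankrashkin, K.,
``Quasiperiodic surface Maryland models on quantum graphs,'' arXiv:0811.3308.

\bibitem{Ra} Ransford, T., ``Potential Theory in the Complex Plane,''
Cambridge University Press, Cambridge, 1995.

\bibitem{RS} Reed, M., Simon, B.,
``Methods of Modern Mathematical Physics. IV. Analysis of Operators,''
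Academic Press, New York, 1978.

\end{thebibliography}
\end{document}
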